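# Random Subgraphs, Treewidth, and Approximation in Planar Hyperbolic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is δ-hyperbolic if the distances among any four vertices are those of a tree, up to an additive error O(δ). We prove that every planar δ-hyperbolic graph has a random spanning subgraph of treewidth O(δ log(δ/ε)) in which each distance grows by a factor of at most 1+ε in expectation. We also give a version of Baker's decomposition with the same width. Neither bound depends on the size of the graph, and both hold whenever a fixed apex graph is excluded as a minor.

These subgraphs yield (1+ε)-approximations in (δ/ε)^{O(δ)}·n time for Vertex Cover, Dominating Set, Feedback Vertex Set, Steiner Tree and Subset TSP. The last two algorithms are randomized, or deterministic with an extra factor log n. We also show that the exponent O(δ) is optimal under the Exponential Time Hypothesis, for these problems and for TSP. This answers two questions of Kisfaludi-Bak, Masaříková, van Leeuwen, Walczak and Węgrzycki (SoCG 2024).

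## 1 Introduction

Most approximation schemes for planar graphs give up an ε-fraction of the optimum in exchange for small treewidth, and then run a dynamic program. Baker's layering technique [1] does this for local problems such as Independent Set. Spanner constructions do it for Steiner Tree and Subset TSP [6, 20]. The resulting treewidth is polynomial in 1/ε, so the running time is exponential in 1/ε. A polynomial dependence on 1/ε, that is, an FPTAS, would imply P = NP.

The obstacle is the square grid, which is a flat object. Under negative curvature one can hope for more. A graph is *δ-hyperbolic* if for all vertices u, v, x, y the two largest of the sums

$$\mathrm{dist}(u,v)+\mathrm{dist}(x,y),\qquad \mathrm{dist}(u,x)+\mathrm{dist}(v,y),\qquad \mathrm{dist}(u,y)+\mathrm{dist}(v,x)$$

differ by at most 2δ. Trees and regular tilings of the hyperbolic plane are the basic examples. A planar δ-hyperbolic graph on n vertices has treewidth O(δ log n) [10, 14], so many NP-hard problems can be solved on it in time $n^{O(\delta)}$. MacManus and Miraftab [25] recently extended the logarithmic bound to subgraphs of apex-minor-free hyperbolic graphs.

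**Approximation in planar hyperbolic graphs.** Kisfaludi-Bak, Masaříková, van Leeuwen, Walczak and Węgrzycki [18] showed that approximation can remove δ from the exponent of n. They gave approximation schemes for unweighted Independent Set and TSP with running time

$$2^{O(\delta)}\,n\log^6 n+2^{O(\delta^2)}\,n/\varepsilon^{O(\delta)}.$$

Their algorithms cut the graph along separators into small pieces that are again hyperbolic. This costs an additive error εn, which is affordable because both problems have optimum Ω(n). It is not affordable when the optimum is small. Layering is the usual remedy, but deleting layers destroys hyperbolicity, and they considered a Baker-style approach unlikely to work. They left the following open [18, Section 8].

**Question 1.** Is there a near-linear time FPTAS on planar δ-hyperbolic graphs for Vertex Cover, Feedback Vertex Set, Subset TSP and Steiner Tree?

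A general tool for the last two problems is a random embedding into graphs of small treewidth. Le [24] proved that minor-free graphs embed with expected distortion 1+ε into treewidth O(log n/ε). For planar graphs, treewidth Ω(log n) is necessary even for constant distortion [8]. To answer Question 1 in this way, we need a width that is independent of n and only logarithmic in 1/ε.

**Lower bounds.** It is also proved in [18] that Independent Set has no $n^{o(\delta)}$ algorithm on planar δ-hyperbolic graphs, unless the Exponential Time Hypothesis (ETH) fails. The same section asks about their second problem.

**Question 2.** Does ETH exclude an $n^{o(\delta)}$ algorithm for TSP on planar δ-hyperbolic graphs?

**Our contribution.** We answer both questions positively. In what follows, G is a connected δ-hyperbolic graph with n vertices and unit edge lengths that excludes a fixed apex graph as a minor. This includes planar graphs and graphs of bounded genus.

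We slice a BFS tree of G into bands and cluster each band at random into *cells*. Each cell is linked to one cell of the previous band, which gives a tree of cells. Arranging a hyperbolic space into a random tree of bounded pieces goes back to Krauthgamer and Lee [22], who assumed bounded local geometry. Our graphs may have arbitrary degrees. The property that we need is the following.

**Lemma 1.1** (Informal version of Lemma 3.4). *If the clusters have radius D and the bands have height Ω(δ log D), then all ancestors of the cell of a vertex v stay close to the BFS path from v to the root, however the clusters are chosen.*

Hence the cells of two adjacent vertices get a new chance to merge in every band. We keep an edge if they merge within a constant number of bands. This gives two structure theorems.

**Theorem 1.2.** *One can sample in O(n log(δ/ε)) time a spanning subgraph H of G that always has treewidth O(δ log(δ/ε)) and satisfies*

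$$\mathbb E[\mathrm{dist}_H(u,v)]\le(1+\varepsilon)\,\mathrm{dist}_G(u,v)\qquad\text{for all } u,v.$$

*The same guarantees hold for a uniformly random member of a list of poly(δ/ε)·log n subgraphs, which can be computed deterministically in poly(δ/ε)·n log n time.*

Call a vertex v *r-safe* in H if H contains every edge of G that has an endpoint within G-distance r of v.

**Theorem 1.3.** *For every integer r ≥ 0 one can compute in poly(δ/ε)·n time a list of poly(δ/ε) spanning subgraphs of G, each of treewidth O(r + δ log(δ/ε)), such that every vertex is r-safe in at least a (1−ε)-fraction of them.*

The logarithm is necessary in both theorems. For ε = c/n with a small constant c, some subgraph in the list must be G itself, and patches of a hyperbolic tiling can have treewidth Ω(log n) [17].

**Theorem 1.4.** *Weighted Independent Set, Weighted Vertex Cover, Weighted Dominating Set, Feedback Vertex Set and TSP have deterministic (1±ε)-approximations on G in $(\delta/\varepsilon)^{O(\delta)}n$ time. Steiner Tree and Subset TSP have randomized (1+ε)-approximations in the same time, and deterministic ones in $(\delta/\varepsilon)^{O(\delta)}n\log n$ time.*

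This answers Question 1 and improves both running times of [18]. It does not extend to any other minor-closed class unless P = NP. Indeed, a class that excludes no apex graph contains every planar graph with a universal vertex added. These graphs are 1-hyperbolic, and Independent Set is NP-hard on them.

Finally, we answer Question 2 and show that the exponent in Theorem 1.4 is optimal.

**Theorem 1.5.** *Unless ETH fails, none of the problems in Theorem 1.4 can be solved on planar δ-hyperbolic graphs in time $n^{o(\delta)}$, or approximated within 1±ε in time $(\delta/\varepsilon)^{o(\delta)}\mathrm{poly}(n)$.*

## 2 Preliminaries

**Input and Conventions.** A graph is *apex* if deleting one vertex makes it planar. We fix an apex graph A that is not a minor of G; for planar graphs take A = K₅. All hidden constants depend only on A. There is a constant d such that every simple minor of G is d-degenerate [26], so E = E(G) has size O(n). The input includes ε ∈ (0, 1/2] and an integer δ ≥ 1 for which G is δ-hyperbolic. Logarithms are in base 2.

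Given a set of terminals, Steiner Tree asks for a smallest tree containing them, and Subset TSP asks for a shortest closed walk visiting them. In TSP all vertices are terminals. The weighted problems have nonnegative vertex weights.

**Gromov Products.** Fix a BFS tree T of G with root o. The *level* of v is |v| = dist(o,v), and

$$(u|v)=\tfrac12\bigl(|u|+|v|-\mathrm{dist}(u,v)\bigr).$$

We always have (u|v) ≤ min(|u|,|v|), with equality if one vertex is an ancestor of the other. The four-point condition gives (u|w) ≥ min{(u|v), (v|w)} − δ. We use two standard consequences; see [7].

**Lemma 2.1.**

1. *For vertices $x_0,\dots,x_m$ with m ≥ 1 we have $(x_0|x_m)\ge\min_i\,(x_{i-1}|x_i)-\delta\lceil\log m\rceil$.*
2. *If (u|v) ≥ s for an integer s ≥ 0, then the ancestors u′, v′ of u, v at level s satisfy dist(u′,v′) ≤ 4δ.*

*Proof.* For (1), halve the sequence and use induction. For (2), apply (1) to u′, u, v, v′ to get (u′|v′) ≥ s − 2δ. ∎

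**Treewidth.** An A-minor-free graph of treewidth w has an Ω(w) × Ω(w) grid minor [13]. In any graph of treewidth w, a tree decomposition of width O(w) can be found in $2^{O(w)}n$ time [5]. All problems in Theorem 1.4 can then be solved exactly in $2^{O(w)}n$ time. This is classical for the three weighted problems, also when only a given set has to be dominated. For the others see [4] and [23, Appendix D].

**Low-Diameter Clusterings.** A *D-clustering* of a graph Q is a partition of its vertices into clusters, each containing a *center*, such that every vertex is within Q-distance D of its center.

A *chop* of width W with offset s runs a BFS in every component and deletes the edges between layers i and i+1 for all i ≡ s (mod W).

**Lemma 2.2** (Klein, Plotkin and Rao [21]). *There is a constant κ such that for every minor Q of G, the components left by κ successive chops of width W, with any offsets, form an O(W)-clustering of Q.*

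A ball of radius ρ that is still intact meets at most 2ρ+1 consecutive layers. So with independent uniform offsets, the ball lies in one cluster with probability at least 1 − 2κρ/W.

The clusters of Lemma 2.2 need not contain short paths between their own vertices. When we need such paths, we use a randomized form of the star contraction of Czygrinow, Hańćkowiak and Wawrzyniak [12].

**Lemma 2.3.** *For every integer M ≥ 2 there are D = poly(M) and a set of poly(M) seeds with the following property. Given a minor Q of G and a seed, one can partition Q in O(|V(Q)| log M) time into clusters that induce subgraphs of diameter at most D. For a uniformly random seed, each edge joins two different clusters with probability at most 1/M².*

*Proof.* We perform k = ⌈2d(d+1) ln M⌉ rounds of contraction. In each round we use a degeneracy order to orient the current simple graph with out-degrees at most d, and to color it properly with d+1 colors. The seed supplies a color a and an index b ≤ d. Every vertex of color a is merged into its b-th out-neighbor, if it has one.

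The merged sets are stars, since no out-neighbor of such a vertex has color a. A round therefore turns a diameter bound Δ into 3Δ+2, and we can take $D=3^k$. In each round, every remaining edge is contracted for at least one of the d(d+1) choices of (a,b). Thus an edge survives all rounds with probability at most 1/M². There are $(d(d+1))^k=\mathrm{poly}(M)$ seeds. ∎

## 3 Cell Trees in Hyperbolic Graphs

Fix an integer D ≥ 1. Let

$$\lambda=\delta\bigl(\lceil\log(3D+1)\rceil+3\bigr),$$

and let h ≥ λ + 2δ be an integer.

**Definition 3.1** (Bands and band graphs). *Band i* consists of the vertices v with ih ≤ |v| < (i+1)h. If |v| ≥ ih, then $a_i(v)$ denotes the ancestor of v at level ih. The *band graph* $Q_i$ is obtained from the subgraph induced by band i by contracting its edges that belong to T. We identify the vertices of $Q_i$ with the vertices at level ih.

Each $Q_i$ is a minor of G, and $Q_0$ is a single vertex. The band graphs have total size O(n).

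**Definition 3.2** (Cell tree). Choose a D-clustering of every $Q_i$. Each cluster defines a *cell* with the same center, consisting of all v in band i for which $a_i(v)$ is in the cluster. The *parent* of a cell in band i+1 with center c is the cell containing $a_i(c)$. The resulting rooted tree is the *cell tree*.

For v in band j and i ≤ j, let $K_i(v)$ be the cell in band i on the path from the cell of v to the root. For i < j, the *entry vertex* of v in $Q_i$ is $p_i(v)=a_i(c)$, where c is the center of $K_{i+1}(v)$.

The T-edge from the center of a cell toward o joins that cell to its parent. The cell $K_i(v)$ is the one containing $p_i(v)$. Note that $p_i(v)$ depends only on the clusterings of $Q_{i+1},Q_{i+2},\dots$

**Lemma 3.3.** *If (u|v) ≥ (i+1)h − λ, then $a_i(u)$ and $a_i(v)$ are at distance at most 4δ in $Q_i$.*

*Proof.* Let s = (i+1)h − λ. By Lemma 2.1(2), the ancestors of u and v at level s are joined by a path of length at most 4δ. Its levels lie between s − 2δ ≥ ih and s + 2δ < (i+1)h. The path therefore stays in band i, and it projects to a walk in $Q_i$ from $a_i(u)$ to $a_i(v)$. ∎

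Moving from a vertex to the center of its cell introduces an error. The next lemma shows that these errors do not accumulate along the cell tree.

**Lemma 3.4.** *Let v be a vertex in band j.*

1. *If c is the center of the cell of v, then (v|c) ≥ jh − λ + 2δ and $\mathrm{dist}_G(v,c)\le 3h$.*
2. *If i ≤ j and c is the center of $K_i(v)$, then (v|c) ≥ ih − λ.*
3. *If i < j, then $p_i(v)$ and $a_i(v)$ are at distance at most 4δ in $Q_i$.*

*Proof.* **(1)** Take a path of length at most D from $a_j(v)$ to c in $Q_j$. Start a sequence with v, $a_j(v)$. For each edge of the path, represented by an edge xy of band j, append x, y, $a_j(y)$. The sequence ends at c and has at most 3D+1 steps. Consecutive vertices have product at least jh − 1/2. Lemma 2.1(1) gives the first bound. It follows that dist(v,c) = |v| + |c| − 2(v|c) ≤ h + 2λ ≤ 3h.

**(2)** We use downward induction on i. The case i = j follows from (1). For i < j, let c′ be the center of $K_{i+1}(v)$ and consider the sequence v, c′, $a_i(c')$, c. We have (v|c′) ≥ (i+1)h − λ ≥ ih by induction, and $(c'|a_i(c'))=ih$. Since $a_i(c')$ lies in $K_i(v)$, part (1) gives $(a_i(c')|c)\ge ih-\lambda+2\delta$. Applying Lemma 2.1(1) to these three steps loses 2δ, as required.

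**(3)** By (2), the center c′ of $K_{i+1}(v)$ satisfies (v|c′) ≥ (i+1)h − λ. Apply Lemma 3.3 to v and c′. ∎

## 4 Bounding the Treewidth of the Pruned Graph

**Definition 4.1** (Pruned graph). For t ≥ 1, let $G_t$ be the spanning subgraph of G that keeps an edge uv exactly when the cells of u and v are at distance at most t in the cell tree.

We will see that $G_t$ has a tree decomposition whose bags have small diameter in G. Coudert, Ducoffe and Nisse [11] bound the treewidth of an apex-minor-free graph linearly in the diameter of its bags. We need this bound for a subgraph, with the diameter measured in the larger graph. A planar bound of this kind is used in [25].

**Lemma 4.2.** *Let H ⊆ G have a tree decomposition in which any two vertices of a bag are at G-distance at most ℓ, for an integer ℓ ≥ 1. Then H has treewidth O(ℓ).*

*Proof.* The planar part of A is a minor of a square grid B with m = O(1) vertices. Hence B plus a universal vertex is not a minor of G.

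Number the vertices of B as $b_1,\dots,b_m$ row by row, reversing the direction in each row. Call an edge of B *lower* if it joins rows i and i+1 for an even i, and *upper* otherwise. No two edges of the same kind have interleaving endpoints in this numbering.

Let k = m(mℓ+4). By [13], it suffices to show that H has no 3k × 3k grid minor. Suppose that Γ is such a minor, and let G\* arise from G by contracting its branch sets. Replacing each bag by the branch sets that it meets gives a tree decomposition of Γ whose bags have diameter at most ℓ in G\*.

Consider the central k × k subgrid. The unions of one of its rows with one of its columns are connected and pairwise intersecting. By the Helly property of subtrees, some bag meets all of them. This bag meets every row or every column of the subgrid; by symmetry, assume every column. Split the subgrid into m blocks of mℓ+4 consecutive columns, and choose a vertex of the bag in each block. Joining one of these vertices to the others by shortest paths gives a connected set X in G\* that meets every block and has at most mℓ vertices.

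Call a row or column of Γ *free* if it avoids X. Every block is crossed by at least four free columns. The top, middle and bottom thirds of Γ each contain at least k − mℓ ≥ 4m ≥ |E(B)| free rows. Fix a free row in the middle third. Delete X from block i, and let $R_i$ be the component meeting this row. Then $R_i$ contains the part of every free column that lies in the block. It is also adjacent to X, because the block is connected and meets X.

For each edge of B at $b_i$, reserve a separate free column through block i. Each edge of B now spans an interval of columns. We can order the reservations within each block so that the intervals of any two edges of the same kind are nested or disjoint. Give every upper edge its own free row in the top third, placing longer intervals farther from the middle. Route the edge up its first column, along its row, and down its second column. Route the lower edges symmetrically in the bottom third.

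These paths are disjoint and avoid X. Together with $R_1,\dots,R_m$ they form a model of B in which every branch set is adjacent to X. This is a contradiction. ∎

**Corollary 4.3.** *For every choice of D-clusterings, $G_t$ has treewidth O(th).*

*Proof.* Assign to each cell the bag formed by all cells within distance t of it in the cell tree. This is a tree decomposition of $G_t$. By Lemma 3.4(1), every vertex is within G-distance 3h of its center, and the centers of a cell and its parent are within distance 3h+1. So the bags have diameter O(th) in G, and Lemma 4.2 applies. ∎

## 5 Computing Subgraphs of Small Treewidth

It remains to choose the clusterings. We start with Theorem 1.3, where a single band decides whether a vertex is safe.

*Proof of Theorem 1.3.* Let W = ⌈16κδ/ε⌉, let D = O(W) be the bound from Lemma 2.2, and let h = max(λ+2δ, r+1). For each of the $W^\kappa$ sequences of offsets, cluster all band graphs using that sequence and output $G_6$. Each subgraph takes O(n) time. By Corollary 4.3 it has treewidth O(h) = O(r + δ log(δ/ε)).

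Let v lie in band j, and let U be the ball of radius r+1 around v in G. It lies in bands j−1, j and j+1. If j ≤ 1, then the cells meeting U are within distance 2 of the root cell, so v is always r-safe.

Otherwise let i = j−2. Every u ∈ U satisfies (u|v) ≥ |v| − (r+1) ≥ (i+1)h. By Lemmas 3.3 and 3.4(3), the entry vertex $p_i(u)$ lies in the ball of radius 8δ around $a_i(v)$ in $Q_i$. This ball does not depend on the offsets, and it lies in one cluster for at least a (1−ε)-fraction of the sequences. In that case $K_i(u)$ is the same cell for all u ∈ U. Any two cells meeting U are then at distance at most 6, so v is r-safe. ∎

For Theorem 1.2 we must also pay for the deleted edges. Their detours can be arbitrarily long, so we need a tail bound on their length.

*Proof of Theorem 1.2.* Let M = ⌈24δ/ε⌉. We cluster each band graph by Lemma 2.3, with a separate seed for each band. Take D from that lemma, and set

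$$h=\lambda+2\delta,\qquad L=2h(D+1),\qquad \eta=\frac{\varepsilon}{12L}.$$

Every cell induces a subgraph of G of diameter less than L. Let t be the least positive integer with $(2/M)^t\le\eta/2$. Since M ≥ 48 and 1/η ≤ poly(M), we have t = O(1). We output $H=G_{2t+1}$, which has treewidth O(δ log(δ/ε)) by Corollary 4.3. It suffices to bound the expected distance between adjacent vertices.

**Detours.** For an edge e = uv, let j(e) be the smaller band index of its endpoints. For i < j(e), say that e *fails* in band i if $K_i(u)\ne K_i(v)$. Let f(e) be the number of failures. Once the two cells agree, all their ancestors agree, and no edge fails in band 0. So the failures occur in bands j(e)−1, …, j(e)−f(e), and the cells of u and v are at distance at most 2f(e)+3.

In particular e ∈ H if f(e) < t. In any case H contains all edges inside cells and an edge from each cell to its parent, so $\mathrm{dist}_H(u,v)\le(2f(e)+4)L$. Put x(e) = f(e) if f(e) ≥ t, and x(e) = 0 otherwise. Then

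$$\mathrm{dist}_H(u,v)\le 1+6L\,x(e).\tag{1}$$

For i < j(e) we have (u|v) ≥ j(e)h − 1/2 ≥ (i+1)h − λ. By Lemmas 3.3 and 3.4(3), the entry vertices $p_i(u)$ and $p_i(v)$ are joined in $Q_i$ by a path of length at most 12δ. A failure in band i requires an edge of this path to be cut. Hence, for any fixed seeds of bands i+1, i+2, … and a random seed of band i,

$$\Pr[e\text{ fails in band }i]\le\frac{12\delta}{M^2}\le\frac1{2M}.\tag{2}$$

**Sampling.** Choose all seeds independently. Computing H takes O(n log M) time. By (2) we have $\Pr[f(e)\ge s]\le(2M)^{-s}$, and so

$$\mathbb E[x(e)]\le\sum_{s\ge t}s\,(2M)^{-s}\le 2M^{-t}\le\eta.$$

Together with (1), this proves the first statement.

**Derandomization.** We first handle given edge weights and then apply multiplicative weights, as is done for tree embeddings in [9].

**Claim 5.1.** *Given positive weights w on E, one can choose the seeds deterministically so that $\sum_e w(e)\,2^{x(e)}\le(1+\eta/2)\,w(E)$.*

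*Proof of the claim.* Process the bands in decreasing order. An edge e is *open* in band i if j(e) = i+1 or if e failed in band i+1. Give an open edge the *load* $w(e)M^{j(e)-1-i}$. By (2), there is a seed for which the failing edges carry at most a 1/(2M)-fraction of the total load. We find it by trying all seeds.

Let $\Phi_i$ be the sum of $w(e)M^{j(e)-i}$ over the edges that fail in band i. The choice of the seed gives

$$\Phi_i\le\tfrac12\Bigl(\Phi_{i+1}+\sum_{e:\,j(e)=i+1}w(e)\Bigr).$$

Summing over i yields $\sum_i\Phi_i\le w(E)$. An edge with f(e) ≥ 1 contributes $w(e)M^{f(e)}$ to $\Phi_{j(e)-f(e)}$. Therefore

$$\sum_{e:\,f(e)\ge t}w(e)\,2^{f(e)}\le(2/M)^t\,w(E)\le\tfrac\eta2\,w(E).$$

The other edges have x(e) = 0 and contribute at most w(E). ◁

Start with w ≡ 1, and repeat the following N = ⌈log(2|E|)/η⌉ times: apply the claim, output H, and multiply each w(e) by $2^{x(e)}$. In each iteration the total weight grows by a factor of at most $1+\eta/2\le2^\eta$. So at the end every edge has weight at most $2^{\eta N}|E|\le2^{2\eta N}$. The average of x(e) over the iterations is thus at most 2η. By (1), the average of $\mathrm{dist}_H(u,v)$ is at most 1+ε.

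An edge is open in at most f(e)+1 ≤ x(e)+t bands per iteration, and hence O(N) times overall. All weights and loads are integers with O(log n) bits. The total time is poly(M)·Nn = poly(δ/ε)·n log n. ∎

**Remark 5.2.** In the first iteration we have $\sum_e x(e)\le\sum_e(2^{x(e)}-1)\le\eta|E|/2$. So the first subgraph is computed in poly(δ/ε)·n time, and it satisfies $\sum_{uv\in E}(\mathrm{dist}_H(u,v)-1)\le\varepsilon|E|$.

## 6 Approximation Schemes and Lower Bounds

Feedback Vertex Set is not a local problem, so it needs one more lemma. We use a protrusion decomposition in the manner of Kim et al. [16], and observe that hyperbolicity bounds the diameter of its parts. Let G° be G without its bridges. The two graphs have the same feedback vertex sets.

**Lemma 6.1.** *One can find in O(n) time a feedback vertex set Y of size O(OPT) with the following property. If C is a component of G° − Y that contains an edge, and N(C) is its neighborhood in G°, then C ∪ N(C) has diameter O(δ) in G.*

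*Proof.* Compute a 4-approximate feedback vertex set F in linear time [3], and let a = |V(A)|. Root the trees of G° − F and process their vertices bottom-up. For a vertex v, consider v together with the descendants reachable from it through unmarked vertices. Mark v if this set has at least a neighbors in F. This takes linear time, since an unmarked vertex passes fewer than a neighbors to its parent.

The sets that cause marks are connected and disjoint. We contract them into F one at a time, each time creating a new edge between two of their neighbors in F. A missing edge always exists, since otherwise $K_a$ would be a minor of G. Hence there are at most d|F| marks.

Close the marked set under lowest common ancestors, which at most doubles its size, and let Y be its union with F. Every component C of G° − Y has fewer than a neighbors in F and at most two other neighbors. So |N(C)| = O(1).

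Every edge of G° lies on a cycle, and a shortest such cycle is isometric. Otherwise some path, internally disjoint from the cycle, would be shorter than both arcs between its ends. Combining it with the arc containing the edge would give a shorter cycle. The four-point condition for four almost equally spaced vertices shows that an isometric cycle has length O(δ).

Now let C contain an edge. Each vertex of C lies on a cycle of length O(δ), and this cycle meets Y. So the vertex is within distance O(δ) of N(C). Thus C ∪ N(C) is a connected set covered by O(1) balls of radius O(δ). ∎

We now run exact algorithms on our subgraphs. Kisfaludi-Bak, Poon and van Wordragen [19] combine the same dynamic programs with an isometric subgraph of logarithmic treewidth to solve Steiner Tree and Subset TSP exactly in regular hyperbolic tilings.

*Proof of Theorem 1.4.* Every subgraph below has treewidth O(δ log(δ/ε)), so each exact computation takes $(\delta/\varepsilon)^{O(\delta)}n$ time. When we have a list of subgraphs, we return the best solution found. It therefore suffices to show that the average solution is within a factor 1 ± O(ε) of OPT, and to rescale ε.

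**Steiner Tree and Subset TSP.** Solve the instance in a subgraph H from Theorem 1.2. Replacing each edge of an optimal solution in G by a shortest path in H shows that the optimum in H is at most (1+ε)OPT in expectation. It is never below OPT. By Markov's inequality, one sample gives a (1+2ε)-approximation with probability at least 1/2. The list gives the deterministic algorithm.

**TSP.** An optimal tour uses each edge at most twice and has length Ω(|E|). So the single subgraph of Remark 5.2 suffices.

For the remaining problems we let H range over the list from Theorem 1.3.

**Weighted Independent Set.** Take r = 0. The 0-safe vertices induce the same graph in G and in H. Compute a heaviest independent set among them. Its average weight is at least (1−ε)OPT.

**Weighted Vertex Cover.** Take r = 0, and compute a 2-approximate cover S in linear time [2]. Output an optimal cover of H together with the vertices of S that are not 0-safe. Every edge missing from H has an endpoint among the added vertices. Their average weight is at most 2ε·OPT.

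**Weighted Dominating Set.** Any three consecutive BFS levels induce a graph of bounded treewidth [15]. Dominating each level optimally therefore gives a 3-approximate solution S in linear time.

Take r = 1, and compute a lightest set that dominates all 0-safe vertices in H. It weighs at most OPT. Add the vertices of S that are not 1-safe, which have average weight at most 3ε·OPT. If a vertex is not 0-safe, then the vertex of S dominating it is not 1-safe. So the result dominates G.

**Feedback Vertex Set.** Take Y from Lemma 6.1, and let r = O(δ) be the diameter bound of that lemma. Let X consist of the vertices of Y that are not r-safe in H. Its average size is O(ε)·OPT.

Consider an edge of G° − X that is missing from H. Its endpoints are not r-safe, so they are not in Y. The edge thus lies in a component C of G° − Y. By the choice of r, no vertex of N(C) is r-safe, so N(C) ⊆ X. Hence the tree C is a whole component of G° − X.

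It follows that every component of G° − X is a tree or a subgraph of H. We solve G° − X exactly and add X. The solution has size at most OPT + |X|. ∎

For the lower bounds we need reductions that preserve hyperbolicity. Call G′ a *local modification* of G if it is connected and planar, has O(n) vertices, and admits a surjection V(G′) → V(G) such that:

- adjacent vertices have images at distance O(1);
- vertices with equal or adjacent images are at distance O(1).

Such a graph is O(δ)-hyperbolic. Indeed, after both metrics are scaled by 1/δ, the graph G is O(1)-hyperbolic and the map is a quasi-isometry with absolute constants. The scaled G′ is then O(1)-hyperbolic by [7, Theorem III.H.1.9].

Let vc denote the vertex cover number. The next lemma is proved in Appendix A.

**Lemma 6.2.** *Let G be a connected planar graph with at least two edges. For each of Steiner Tree and TSP, one can construct in polynomial time an integer b and an instance on a local modification of G whose optimum is b + vc(G).*

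*Proof of Theorem 1.5.* By [18], Independent Set has no $n^{o(\delta)}$ algorithm on planar δ-hyperbolic graphs unless ETH fails. The same holds for Vertex Cover by complementation.

Adding a new common neighbor of u and v for every edge uv is a local modification. In the resulting graph, the optima of Dominating Set and Feedback Vertex Set both equal vc(G). Lemma 6.2 handles Steiner Tree and TSP, and TSP is a special case of Subset TSP.

All these optima are integers of size O(n), and we may assume δ ≤ n. An approximation scheme with running time $(\delta/\varepsilon)^{o(\delta)}\mathrm{poly}(n)$, run with a sufficiently small ε = Θ(1/n), would therefore be an exact $n^{o(\delta)}$ algorithm. ∎

## A Missing Proofs of Section 6

Fix a plane embedding of G, and obtain $\tilde G$ by subdividing every edge twice. Then $\mathrm{vc}(\tilde G)=\mathrm{vc}(G)+|E|$, so it suffices to encode $\mathrm{vc}(\tilde G)$.

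*Proof of Lemma 6.2 for Steiner Tree.* As in [27], we place a forced cycle in each face. Let u, a, b, v be the path replacing an edge of G. On each of its two sides, add a *side terminal* adjacent to all four vertices. Join side terminals that are consecutive along a face of G. Finally, subdivide every edge of $\tilde G$ by an *edge terminal*. This is a local modification of G. Let K be the set of all terminals.

A Steiner tree contains a neighbor of every edge terminal. Its non-terminal vertices therefore form a vertex cover of $\tilde G$.

Conversely, let S be a vertex cover of $\tilde G$. The side terminals of each face are connected. Those on the two sides of an edge are connected through a or b, one of which is in S. Every vertex of S is adjacent to a side terminal, and every edge terminal is adjacent to S. So K ∪ S is connected, and the optimum is $|K|-1+\mathrm{vc}(\tilde G)$. ∎

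*Proof of Lemma 6.2 for TSP.* We first draw a simple closed curve Λ through all vertices of $\tilde G$ that avoids the interiors of its edges. Start with the boundary of a thin neighborhood of a spanning tree of G. It crosses each non-tree edge twice, and we place the two subdivision vertices at these crossings. It passes along each tree edge twice, and we bend it to touch a different subdivision vertex on each pass. We also bend it to touch each original vertex once.

Consecutive vertices on Λ are at distance at most 4 in $\tilde G$. A vertex with edges on both sides of Λ has degree 2.

**Gadgets.** We use ladders like those in the exclusive-or gadget of [28]. A *ladder* with m rungs consists of paths $x_iz_iy_i$ for 1 ≤ i ≤ m, called *rungs*, and *rail* edges $x_ix_{i+1}$ and $y_iy_{i+1}$ for i < m.

The gadget of a vertex v of $\tilde G$ has the following parts:

- a ladder with m = 4 deg(v) + 1 rungs;
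- a path α, β, γ, $x_1$, and the edge $\beta y_1$;
- a vertex σ adjacent to $x_m$, $y_m$ and a further vertex τ.

Draw the gadget along Λ, with the x-rail facing a side of Λ that contains an edge at v. If v has no edge on the other side, join β to all $y_i$. Join τ to the vertex α of the next gadget on Λ by a *link*. Note that α, γ, τ and all $z_i$ have degree 2.

Number the edges at v so that those on the same side appear in their order along the ladder. The *ports* of the k-th edge are $x_{4k-3},x_{4k-2}$ if it lies on the x-side, and $y_{4k-2},y_{4k-1}$ otherwise.

The gadget of an edge uv is a ladder with four rungs. Two *port edges* join the ends of its x-rail to its two ports at u, without crossing. Two more join the ends of its y-rail to its ports at v.

The resulting graph G′ is planar, and each gadget has bounded diameter. So G′ is a local modification of G. Let n′ = |V(G′)|. We show that a shortest tour has length $n'+\mathrm{vc}(\tilde G)$.

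**From a cover to a tour.** Let S be a vertex cover of $\tilde G$. Visit the vertex gadgets in the order of Λ. For v ∉ S, walk α, β, γ, $x_1$, zigzag through the rungs, and leave through σ, τ. For v ∈ S, walk α, β, γ, β, $y_1$ instead and zigzag from there. This takes one extra step, and it uses the rail edge between each pair of ports.

Assign each edge of $\tilde G$ to an endpoint in S. At that endpoint, replace the rail edge between its ports by a zigzag through the edge gadget. The tour has length n′ + |S|.

**From a tour to a cover.** Take a tour of length n′ + s, and order the vertices cyclically by their first visits. At most s consecutive pairs are non-adjacent. Let P be the spanning subgraph formed by the adjacent consecutive pairs and all links. It has maximum degree at most 2, because the endpoints of links have degree 2 in G′. It has no cycle inside a gadget.

The *deficit* of a gadget is the sum of $2-\deg_P(w)$ over its vertices w. The total deficit is at most 2s. The deficit of a gadget has the same parity as the number of P-edges leaving it. Since every vertex gadget has two links in P, this is the parity of the number of its port edges in P.

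**Claim A.1.** *A vertex gadget of deficit zero has no port edge in P. An edge gadget of deficit zero has both port edges at one end in P, and neither port edge at the other end.*

*Proof of the claim.* In both cases P contains all rungs. So each end of a rung has exactly one further P-edge. Two consecutive rungs cannot be joined by both rail edges, as this would close a cycle.

In an edge gadget, rungs 2 and 3 therefore force exactly one rail edge between any two consecutive rungs, on alternating rails. The two remaining rung ends are the ends of one rail, and they must use their port edges.

In a vertex gadget, P contains the path α, β, γ, $x_1$, so no other edge at β is in P. Follow P from $x_1$. It zigzags through the rungs until it takes a port edge. The only ports at which this zigzag can leave a rung have the form $x_{4k-2}$ or $y_{4k-1}$. In either case the next rung has no port and is not the last rung. If P took the port edge, both ends of that next rung would have to be joined to the rung after it, which is impossible. ◁

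Let S be the set of vertices of $\tilde G$ whose gadgets have positive deficit. Let q be the number of edges of $\tilde G$ not covered by S.

Call an edge gadget *odd at v* if exactly one of its port edges at v is in P. By parity and Claim A.1, an edge gadget that is odd at one end has deficit at least 1, and one that is odd at both ends has deficit at least 2. Let every edge gadget pass one unit of deficit to each end at which it is odd.

A vertex gadget of deficit exactly 1 has an odd number of port edges in P, so it receives a unit. Thus every vertex of S now holds at least two units. The gadget of an uncovered edge has no port edge in P, by Claim A.1. Its deficit is therefore even and positive, and it passes nothing on.

Hence 2s ≥ 2|S| + 2q. Adding one endpoint of each uncovered edge to S gives a vertex cover of $\tilde G$ of size at most s. ∎
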